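\documentclass[aps,a4paper,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Kc}{K_{\rm can}}
\newcommand{\Km}{K_{\rm mic}}

\begin{document}

\title{Exact equivalence threshold and tricritical line of the mean-field
Blume-Capel model in the extended gaussian ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended gaussian ensemble (EGE) reaches microcanonical states that are
absent from the canonical ensemble by penalizing energy fluctuations with a
strength $\gamma$. We determine its phase diagram for the infinite-range
Blume-Capel model, for all positive couplings and all $\gamma\ge0$. The smallest
$\gamma$ that recovers every microcanonical state, previously estimated
numerically, is obtained in closed form and proved to be necessary and
sufficient. It defines a line of tricritical points joining the canonical and
microcanonical ones, and it has a simple pole at the latter. Below the threshold
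exactly one interval of energies is missed. Its width decays as $\gamma^{-1}$
when the microcanonical transition is of first order, and as $\gamma^{-2}$ at the
microcanonical tricritical point. The argument also proves the global structure
of the microcanonical phase diagram, which had rested on local expansions and
numerical maximization.
\end{abstract}

\maketitle

\section{Introduction}

Long-range forces make the energy of a system non-additive, and its entropy may
then be a nonconcave function of the energy even in the thermodynamic limit
\cite{Campa}. Wherever the entropy lies below its concave envelope, the
microcanonical equilibrium states are not canonical equilibrium states at any
temperature \cite{EHT}. Negative specific heats and temperature jumps are the
familiar signs of this nonequivalence.

The standard example is the Blume-Capel (BC) model \cite{Blume,Capel,BEG} with
infinite-range interactions. Barr\'e, Mukamel and Ruffo \cite{BMR} found that
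its two ensembles have different tricritical points. They located the
microcanonical one by a Landau expansion and followed the first-order line
numerically. Ellis, Otto and Touchette \cite{EOT} gave a rigorous global
treatment of the canonical ensemble at fixed temperature. They reported that
they could not obtain full proofs in the microcanonical case, where their
description relies on numerical work, as does that of Ref.~\cite{ETT}. Later
studies of the model and its extensions also combine expansions with numerical
maximization \cite{Hov,Prasad}. The general classifications of nonequivalence
\cite{BB,Cohen} describe the possible singularities, but do not decide which
stationary state is the global maximum in a given model.

The gaussian ensemble \cite{Heth,Challa} and the extended gaussian ensemble
(EGE) \cite{Johal} describe contact with a finite reservoir through a quadratic
term of strength $\gamma$. Costeniuc {\it et al.} \cite{CETT1,CETT2} proved that
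such an ensemble reproduces a microcanonical state when the entropy has a
supporting parabola at its energy. To apply this criterion one must know the
entropy globally. In the mean-field Potts model \cite{CET}, and in a block-spin
model whose entropy has a corner \cite{Touchette}, no finite $\gamma$ recovers
all energies. For the BC model, Frigori, Rizzi and Alves \cite{FRA1,FRA2}
observed that a finite $\gamma$ is enough between the two tricritical points.
They obtained its value by a numerical analysis of local stability.

In this work we find that threshold exactly and prove that it governs the global
equilibrium states. A Landau expansion at the critical point gives only a lower
bound on it. To show that the bound is attained, one has to exclude a larger
curvature of the entropy at other energies, competing ferromagnetic branches and
reentrant transitions. We exclude all three. The main tool is a sign inequality
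for a third derivative of the entropy, which plays for every $\gamma$ the part
that a Griffiths-Hurst-Sherman type of inequality plays in the canonical analysis
of Ref.~\cite{EOT}. We thus obtain the whole EGE phase diagram and, to our
knowledge, the first complete proof of the microcanonical one.

Section II recalls the ensemble and defines the recovery of an energy. The
results are stated and proved in Sec.~III, first in the microcanonical limit and
then at finite $\gamma$. Section IV contains the conclusions.

\section{Extended gaussian ensemble and recovered energies}

Let $u$ be the dimensionless energy per site of a system of $N$ spins. The EGE
gives a configuration the weight
\begin{equation}
 \exp\{-N[\alpha u+\gamma(u-\varepsilon)^2]\},\qquad \gamma\ge0,
\end{equation}
where $\varepsilon$ is meant to equal the mean energy. Up to normalization, the
weight depends on $\alpha$ and $\varepsilon$ only through
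$\lambda=\alpha-2\gamma\varepsilon$.

In the model below there are polynomially many macrostates, and each contains
$\exp[N\sigma+O(\ln N)]$ configurations, with $\sigma$ a continuous function. As
$N\to\infty$ the EGE therefore concentrates on the global maximizers of
$\sigma-\lambda u-\gamma u^2$. The microcanonical equilibrium states maximize
$\sigma$ at fixed $u$, and the maximum is the entropy $s(u)$. Hence the EGE
equilibrium states are the microcanonical ones at the energies that maximize
\begin{equation}
 f_\gamma(u)-\lambda u,\qquad f_\gamma(u)=s(u)-\gamma u^2 . \label{eq:f}
\end{equation}

We call an energy {\it recovered} if it is the only maximizer of
(\ref{eq:f}) for some $\lambda$. This is the supporting parabola condition of
Refs.~\cite{CETT1,CETT2}. Taking $\varepsilon$ equal to that energy satisfies the
self-consistency condition in the limit, and $\alpha=s'(\varepsilon)$ is then the
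dimensionless inverse temperature. A recovered energy remains so when $\gamma$ is
increased at fixed $\alpha$ and $\varepsilon$.

{\it Full equivalence} means that every interior point of the energy range is
recovered. It holds if and only if $f_\gamma$ is strictly concave. Phase
transitions of the EGE refer to varying $\lambda$ at fixed $\gamma$.

\section{Extended gaussian phase diagram of the mean-field BC model}

The Hamiltonian is
\begin{equation}
 H=\Delta\sum_{i=1}^N S_i^2-\frac{J}{2N}\Big(\sum_{i=1}^N S_i\Big)^2,
 \qquad S_i\in\{0,\pm1\},
\end{equation}
with $J,\Delta>0$. Let $m$ and $q$ be the averages of $S_i$ and $S_i^2$ over the
sites. By symmetry we take $m\ge0$. The fractions of the three spin values are
$n_\pm=(q\pm m)/2$ and $n_0=1-q$. With $K=J/2\Delta$ and $x=m^2$,
\begin{equation}
 u=\frac{H}{N\Delta}=q-Kx,\qquad \sigma(q,x)=-\sum_k n_k\ln n_k .
\end{equation}
The energy ranges over $[\min(0,1-K),1]$. The paramagnet has $x=0$ and entropy
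$\sigma_0(u)=-(1-u)\ln(1-u)-u\ln(u/2)$. At inverse temperature $b=\Delta/T$ its
energy is $u_P(b)=2/(e^b+2)$, and
$\omega(b)\equiv\max_u[\sigma_0(u)-bu]=\ln(1+2e^{-b})$.

The results are expressed through the functions
\begin{equation}
 {\cal K}(b)=\frac{e^b+2}{4b},\qquad r(b)=6+(2b^2-6b+3)e^b,\qquad
 \Gamma(b)=\frac{b^2(e^b-4)(e^b+2)}{4\,r(b)} . \label{eq:Gamma}
\end{equation}
The function ${\cal K}$ decreases from $+\infty$ on $(0,b_0]$, where
$(b_0-1)e^{b_0}=2$ and $1.4<b_0<1.5$. On this interval
$r'=(2b^2-2b-3)e^b<0$. Since $r(\ln4)>0>r(1.4)$, the function $r$ has a single
zero $b_m\simeq1.399778$ there. We set
\begin{equation}
 \Kc={\cal K}(\ln4)\simeq1.082021,\qquad \Km={\cal K}(b_m)\simeq1.081296 .
\end{equation}
These are the known tricritical couplings \cite{BEG,BMR}. For $K\ge\Km$, let
$b_c$ be the root of ${\cal K}(b)=K$ in $(0,b_m]$. We shall prove the following
three statements.

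{\bf (I)} {\it For $K\le1$ the microcanonical state is paramagnetic at all
interior energies. For $K>1$ there is exactly one transition energy
$u_t\in(0,1)$. Below it the state is ferromagnetic and unique up to the sign of
$m$, above it the state is paramagnetic, and $s$ is analytic on each side. If
$K\ge\Km$, then $u_t=u_P(b_c)$ and both $m$ and $s'$ are continuous. If
$1<K<\Km$, then $m$ jumps and $j\equiv s'(u_t^+)-s'(u_t^-)>0$.}

{\bf (II)} {\it Full equivalence holds if and only if $\gamma\ge\gamma_c(K)$,
where}
\begin{equation}
 \gamma_c(K)=\begin{cases}
 0, & K\le1\ \text{ or }\ K\ge\Kc,\\
 \Gamma(b_c), & \Km<K<\Kc,\\
 \infty, & 1<K\le\Km .
 \end{cases} \label{eq:gc}
\end{equation}

{\bf (III)} {\it For $\gamma<\gamma_c(K)$ the EGE has exactly one transition,
which is of first order. The interior energies that are not recovered form a
single interval $[u_-,u_+]$ with $u_-<u_t<u_+$. As $\gamma\to\infty$,}
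\begin{equation}
 u_+-u_-\sim\frac{j}{2\gamma}\quad(1<K<\Km),\qquad
 u_+-u_-\sim\frac{3A^2}{16\gamma^2}\quad(K=\Km), \label{eq:gap}
\end{equation}
{\it with the constant $A$ given in Eq.~(\ref{eq:A}).}

One elementary fact will be used several times, the hyperbolic Cusa-Huygens
inequality
\begin{equation}
 t(2+\cosh t)>3\sinh t\qquad(t>0). \label{eq:cusa}
\end{equation}
It follows by comparing Taylor coefficients, and it implies
$t(1+2\cosh t)>3\sinh t$.

\subsection{Stationary states and curvature of the caloric curve}

The advantage of the variables $(q,x)$ is that the energy is linear in them. The
entropy
$\sigma=\sigma_0(q)-\sum_{k\ge1}x^kq^{1-2k}/[2k(2k-1)]$ is analytic in the region
$0<q<1$, $0\le x<q^2$, including at $x=0$. In this region we define
\begin{gather}
 \tanh h=\frac mq,\qquad y=\cosh h,\qquad z=\frac{x}{q^2}=1-\frac1{y^2},\qquad
 a=\frac{q}{1-q},\qquad \kappa=2Kq,\notag\\
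 g=\frac{h}{\sinh h},\qquad c=gy=h\coth h,\qquad
 L=\frac{c-1}{z}=\sum_{k\ge0}\frac{z^k}{2k+3},\qquad
 R=\frac{3L-1}{z}=\sum_{k\ge0}\frac{3z^k}{2k+5}.
\end{gather}
The series give $2z\,dL/dz=y^2-3L$ and $2\,dL/dz=y^2-R$. The partial derivatives
of $\sigma$ are
\begin{equation}
 \sigma_q=\ln\frac{2y}{a}\equiv b,\quad \sigma_x=-\frac{c}{2q},\quad
 \sigma_{qq}=-\frac{a+y^2}{q},\quad \sigma_{qx}=\frac{y^2}{2q^2},\quad
 \sigma_{xx}=-\frac{y^2-L}{4q^3}. \label{eq:partials}
\end{equation}
In the direction $e_p=(p,2q)$ of the $(q,x)$ plane, the second and third
derivatives are
\begin{align}
 -q\,\sigma''[e_p,e_p]&=ap^2+y^2(1-p)^2-L, \label{eq:second}\\
 -q^2\sigma'''[e_p,e_p,e_p]&=a^2p^3+y^2(p^3-1)+2y^4(1-p)^3+R\equiv\Theta(p).
 \label{eq:third}
\end{align}

We call a point {\it stationary} if $\Psi\equiv K\sigma_q+\sigma_x=0$, that is,
if $\nabla\sigma=b\nabla u$. Equivalent forms of this condition are
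\begin{equation}
 b\kappa=c,\qquad 4Kb=g(e^b+2y),\qquad 2Kab=c(1+a). \label{eq:stat}
\end{equation}
In particular $b>0$. Three combinations control the stability of such a point:
\begin{equation}
 B=a\kappa^2+y^2(1-\kappa)^2-L,\qquad D=ay^2-L(a+y^2),\qquad
 \xi=a\kappa-y^2(1-\kappa).
\end{equation}
They are related by
\begin{equation}
 (a+y^2)B=D+\xi^2. \label{eq:BD}
\end{equation}
The direction of constant energy is $e_\kappa$, so a microcanonical maximum with
$x>0$ needs $B\ge0$. The Hessian determinant of $\sigma$ is $D/4q^4$, so a
canonical maximum with $x>0$ needs $D\ge0$.

From Eq.~(\ref{eq:partials}), $\Psi_q=-\xi/2q^2$ and
$\Psi_x=(\kappa\xi-B)/4q^3$. Where $\xi>0$, the stationary points thus form an
analytic curve $X(x)=(q(x),x)$. With a dot for $d/dx$, we have $\dot X=e_p/2q$
and
\begin{equation}
 p=\kappa-\frac B\xi=p_0-\frac{D}{\xi(a+y^2)},\qquad
 \dot u=-\frac{B}{2q\xi},\qquad \dot b=\frac{D}{2q^2\xi}, \label{eq:flow}
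\end{equation}
where $p_0=y^2/(a+y^2)$. Since $\nabla u$ is constant, differentiating
$\nabla\sigma=b\nabla u$ gives $\sigma''\dot X=\dot b\,\nabla u$. We
differentiate once more and contract with $\dot X$ to find
\begin{equation}
 \dot b\,\ddot u-\dot u\,\ddot b=\frac{\Theta(p)}{8q^5}. \label{eq:wronskian}
\end{equation}
The sign of $\Theta$ therefore tells which way the caloric curve bends.

\medskip
{\bf Property 1.} {\it (a) $\Theta(p_0)>0$ for all $a>0$ and $0\le z<1$.
(b) If $1<K<\Kc$, then $\Theta(p)>0$ at every stationary point with $\xi>0$ and
$D\le0\le B$, where $p$ is given by Eq.~(\ref{eq:flow}).}

For (a), put $w=ap_0=y^2(1-p_0)>0$, so that $p_0=1-(1-z)w$. Then
\begin{align}
 \Theta(p_0)&=R-3w+(4-3z)w^2+z(1-z)w^3\notag\\
 &\ge R-\frac{9}{4(4-3z)}
 =\sum_{k\ge0}\Big[\frac{3}{2k+5}-\Big(\frac34\Big)^{k+2}\Big]z^k .
\end{align}
All coefficients are positive, because $(2k+5)(3/4)^{k+2}$ is largest at $k=1$,
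where it equals $189/64<3$.

For (b), Eq.~(\ref{eq:flow}) gives $p_0\le p\le\kappa$. Suppose first that
$p\le1$. Equations (\ref{eq:stat}) and (\ref{eq:cusa}) give
$4Kb>g(1+2y)\ge3$, so $b>3/(4\Kc)=\ln2$ and $a<y$. On $[p_0,1]$ we have
$0\le y^2(1-p)\le ap$, and hence
\[
 \tfrac13\Theta'(p)=(a^2+y^2)p^2-2y^4(1-p)^2\ge(y^2-a^2)p^2>0 .
\]
The claim now follows from (a).

For $p>1$ we write
\[
 \Theta(p)=a^2p^3+R+y^2(p-1)\,[\,1+p+p^2-2y^2(p-1)^2\,]
\]
and show that the bracket cannot be negative. If it were, $y^2(p-1)^2$ would
exceed both $3/2$ and $p^2/2$. Since
$\sigma''[\dot X,\dot X]=\dot b\,\dot u\ge0$, Eq.~(\ref{eq:second}) and
$\kappa\ge p$ would give
\begin{equation}
 L>a+\frac32,\qquad 1-\frac1\kappa>\frac{1}{\sqrt2\,y}. \label{eq:bad}
\end{equation}
For $h\ge2$ we have $c=h+ge^{-h}<h+0.14$ and $h/\sinh^2h<0.16$, so that
$L=(c-1)(1+\sinh^{-2}h)<h-1/2$. As $L$ increases with $h$, the first inequality
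in (\ref{eq:bad}) forces $h>2$ and $a<h-2$. The second gives
\[
 \ln a=\ln2y-\frac c\kappa>h-c+\frac{g}{\sqrt2}>\frac g2 .
\]
Thus $a>1$ and $h>3$, and $(a-1)/(a+1)>\tanh(g/4)>g/8>c-h$. Using $b>h-\ln a$ and
$2a\ln a\le a^2-1$, we obtain
\[
 2ab-c(1+a)>(a-1)(h-a-1)-(c-h)(1+a)>0 .
\]
By Eq.~(\ref{eq:stat}) this means $K<1$, a contradiction.

\subsection{Selection of the equilibrium branch}

The stationarity condition can have several ferromagnetic solutions at the same
energy. We now show that the equilibrium states lie on a single branch, and we
compare that branch with the paramagnet.

\medskip
{\bf Property 2.} {\it Let $K>1$, $x>0$ and $\xi\le0$. Then $D<0$. If in addition
$\kappa\ge\kappa_1\equiv y/(1+y)$, then $B<0$.}

The hypotheses give $\kappa<1$ and $a=\kappa/(2K-\kappa)<\kappa/(2-\kappa)$.
Inequality (\ref{eq:cusa}) gives
\[
 L>\ell\equiv\frac{2y^2}{(1+y)(2+y)} .
\]
Put $\kappa_2=1-\ell/y^2$ and $a_2=2y/(y+3)$. Then
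\begin{equation}
 a_2\kappa_2=y^2(1-\kappa_2)=\ell,\qquad
 \frac{\kappa_2}{2-\kappa_2}=\frac{y(y+3)}{y^2+3y+4}\le a_2 , \label{eq:k2}
\end{equation}
the last inequality being equivalent to $y^2\ge1$. If $a>a_2$, then
$\kappa>\kappa_2$ and $\xi>0$. Hence $a\le a_2$, and
$ay^2/(a+y^2)\le a_2y^2/(a_2+y^2)=\ell<L$. This is $D<0$.

If $\kappa\ge\kappa_2$, then $\xi\le0$ gives $B\le y^2(1-\kappa)-L\le\ell-L<0$.
If $\kappa_1\le\kappa\le\kappa_2$, we use
\[
 B<\frac{\kappa^3}{2-\kappa}+y^2(1-\kappa)^2-\ell .
\]
The right side is convex in $\kappa$. It vanishes at $\kappa_1$, and by
Eq.~(\ref{eq:k2}) it is nonpositive at $\kappa_2$. So $B<0$ again.

\medskip
{\bf Property 3.} {\it Let $1<K<\Kc$ and $1-K<u<1$. Every microcanonical
equilibrium state with $x>0$ is stationary, with $\xi>0$ and $B>0$.}

Such a state has $n_0,n_->0$. Otherwise, a displacement of size $\delta$ along
the shell $q=u+Km^2$ would populate the empty spin value and gain an entropy of
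order $\delta\ln(1/\delta)$. The only exception is the point $q=m=1/2K$, where
the shell is tangent to the edge $n_-=0$. There
$d\sigma/dm=\ln(2K-1)>0$, so this point is not a maximum either. The state is
therefore stationary, with $B\ge0$.

Next we exclude $\kappa<\kappa_1$, which by Eq.~(\ref{eq:stat}) means
$b>b_1\equiv g(1+y)=h\coth(h/2)$. The quantity $\nu=e^{b_1}-2y-4$ satisfies
\begin{equation}
 \nu>1\quad(h\le2),\qquad \nu\ge3e^{-h}\quad(h\ge2). \label{eq:nu}
\end{equation}
Indeed, for $h\le2$ we have
$b_1=2+\sum_{n\ge1}4h^2/(h^2+4\pi^2n^2)\ge2+h^2/7$ and $2y\le2+h^2+h^4/10$.
Hence $e^{b_1}\ge7.3\,(1+h^2/7+h^4/98)$ and
$\nu\ge1.3+0.04h^2-0.026h^4>1$. For $h\ge2$, the identity $b_1=h+2h/(e^h-1)$
gives $e^{b_1}\ge e^h+2h(1+e^{-h})$, so $\nu\ge2h-4+(2h-1)e^{-h}\ge3e^{-h}$.

Since $b_1\ge2$ and $e^{b_1}>2y$, the ratio $(e^b+2y)/b$ increases for
$b\ge b_1$. Equation (\ref{eq:stat}) then gives
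\begin{equation}
 \nu<4(K-1)(1+y). \label{eq:nuK}
\end{equation}
As $\Kc<13/12$, it follows that $\nu<(1+y)/3$.

A second bound comes from a competing state. The energy $u=2n_-+m-Km^2$ is
unchanged if $m$ is replaced by $1/K-m$ at fixed $n_-$. This replacement
increases $n_+$, because $m<q<1/2K$. If $K(1-3n_-)>1$, the new $n_+$ lies
strictly between the old $n_+$ and $n_0$. Their sum is conserved, so the entropy
would increase. An equilibrium state must therefore obey
\[
 K-1\le3Kn_-=\frac{3\kappa e^{-h}}{4y}<\frac{3e^{-h}}{4(1+y)},
\]
and (\ref{eq:nuK}) gives $\nu<3e^{-h}$. The two upper bounds imply $\nu<1$, as
one sees by separating $e^h<3$ from $e^h\ge3$. Both cases of (\ref{eq:nu}) are
thus contradicted.

We conclude that $\kappa\ge\kappa_1$, and Property 2 gives $\xi>0$. Finally, if
$B=0$, then $D<0$ and $p=\kappa$. By Property 1(b), the third derivative of
$\sigma$ along the shell would not vanish, and the point would not be a maximum.
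Hence $B>0$.

\medskip
{\bf Property 4.} {\it Let $K>1$. For each $x>0$ there is at most one stationary
point with $\xi>0$. Take a stationary point with $x\ge0$ and $\xi>0$, and suppose
that either (a) $D\ge0$, or (b) $B\ge0$ and $K<\Kc$. Then its curve continues to
all larger $x<1$ with $\xi>0$ and $B>0$, and in case (a) also with $D>0$. As
$x\to1$, one has $u\to1-K$ and $b\to\infty$.}

At fixed $m>0$, the variable $q=m\coth h$ decreases with $h$, and
\[
 \Psi=K\ln\Big(\frac{2\sinh h}{m}-2\cosh h\Big)-\frac{h}{2m}.
\]
The argument of the logarithm is a positive multiple of
$\sinh(h-{\rm artanh}\,m)$, so $\Psi$ is concave in $h$. The condition $\xi>0$
means $\partial\Psi/\partial h>0$, and a concave function has at most one zero
with positive slope.

Now follow the curve while $\xi>0$. At a zero of $D$ we have $p=p_0$,
$\dot b=0$ and $\dot u<0$, so Eq.~(\ref{eq:wronskian}) and Property 1(a) give
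$\dot D>0$. At a zero of $B$ we have $\dot u=0$ and $\dot b<0$, so in case (b)
Property 1(b) gives $\dot B>0$. Together with Eq.~(\ref{eq:BD}), this proves the
stated signs as far as the curve extends.

Suppose that it ended at some $x_1<1$, and consider a limit point. If
$\sqrt{x_1}<q<1$ there, then $B\ge0$, and $\xi=0$ is excluded by
Eq.~(\ref{eq:BD}) and Property 2. The curve would then continue by the implicit
function theorem. If $q\to1$, then $b\to-\infty$, contrary to $b>0$. If
$q\to\sqrt{x_1}$, then $h\to\infty$, $b-c\to-\ln a$ and $\kappa=c/b\to1$. In that
case $a\to1/(2K-1)<1$, so $1-\kappa\sim\ln(2K-1)/h$ and $\xi\to-\infty$, which is
also impossible. The curve therefore reaches $x=1$. There $q\to1$, $h\to\infty$
and $b=h/2Km\to\infty$.

\medskip
{\bf Property 5.} {\it Let $K\ge1$. If a stationary point with $x>0$ satisfies
$\sigma-bu\ge\omega(b)$, then $u<u_P(b)$.}

Write $q_0=u_P(b)$ and $\rho=1+q_0(y-1)>1$. Stationarity gives $q=q_0y/\rho$,
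$m=q_0\sinh h/\rho$ and $bKx=hm/2$. Therefore
\begin{gather}
 q-q_0=\frac{(1-q_0)(\rho-1)}{\rho},\qquad
 x=\frac{(\rho-1)(\rho-1+2q_0)}{\rho^2},\notag\\
 \sigma-bu-\omega(b)=\ln\rho-\frac{\rho-1}{\rho}\,\frac h2\coth\frac h2 .
 \label{eq:adv}
\end{gather}
Assume $u\ge q_0$. Then $q-q_0\ge x$, which reduces to $q_0(\rho+2)\le1$. In
other words, $h\ge h_\rho$, where $\cosh h_\rho=\rho^2+\rho-1$. At fixed $\rho$
the right side of Eq.~(\ref{eq:adv}) decreases with $h$, so it is enough to show
that it is negative at $h_\rho$. This is equivalent to
\[
 F(\rho)\equiv\frac{h_\rho}{2}-\sqrt{\frac{\rho(\rho+2)}{\rho^2-1}}\,\ln\rho>0 .
\]
We have $F(1^+)=0$ and, with $t=\ln\rho$,
\[
 F'(\rho)\sinh h_\rho=\frac{\rho^2+\rho+1}{\rho^2-1}\ln\rho-\frac32
 =\frac{t(1+2\cosh t)}{2\sinh t}-\frac32>0
\]
by (\ref{eq:cusa}). This proves the property.

\subsection{Microcanonical limit and temperature jump}

We can now prove (I). At a stationary point with $x=0$ we have $y=c=1$, $L=1/3$,
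$a=2e^{-b}$, $\kappa=1/b$ and $q=u_P(b)$. Consequently
\begin{equation}
 K={\cal K}(b),\qquad \xi=\frac{1+2e^{-b}}{b}-1,\qquad
 B=\frac{e^{-b}r(b)}{3b^2},\qquad D=\frac{4e^{-b}-1}{3}. \label{eq:x0}
\end{equation}
Here $\xi\ge0$ means $b\le b_0$. Such a point with $\xi\ge0$ and $B\ge0$ thus
exists if and only if $K\ge\Km$, and it then has $b=b_c$ and $\xi>0$.

We begin with the two ranges of $K$ in which the canonical ensemble is
sufficient. A maximizer of $\sigma-bu$ has all $n_k>0$, because the entropy has
infinite slope at the boundary. It is either the paramagnet with $u=u_P(b)$, or a
stationary point with $x>0$, $b>0$ and $D\ge0$.

{\it The range $K\le1$.} Take $K=1$ and let
$G(b)=\max(\sigma-bu)-\omega(b)\ge0$. As $b\to\infty$, $G$ tends to zero, since
$u\ge0$ and $u=0$ only where $\sigma=0$. If a maximizer at $b$ is ferromagnetic,
we keep it as a trial state. Property 5 and $\omega'=-u_P$ then show that
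$G(b')>G(b)$ for $b'$ slightly above $b$. So $G$ cannot have a positive maximum
on $[0,\infty)$. Hence $G=0$ there, and by the same observation no maximizer is
ferromagnetic. For $b>0$, lowering $K$ only lowers $\sigma-bu$ at $x>0$, so the
conclusion extends to $K<1$. Every energy in $(0,1)$ is therefore recovered at
$\gamma=0$, and $s=\sigma_0$.

{\it The range $K\ge\Kc$.} Now $b_c\le\ln4$, and Property 4(a) applies to the
point (\ref{eq:x0}) with $b=b_c$. Along its curve $b$ increases from $b_c$ to
$\infty$, while $u$ decreases from $u_P(b_c)$ to $1-K$. Every ferromagnetic
canonical maximizer has $\xi>0$ by Property 2, and so lies on this curve. For
$b\le b_c$ the maximizer is thus the paramagnet.

Just above $b_c$ the paramagnet is not a maximizer, because there
$\partial_x(\sigma-bu)=b[K-{\cal K}(b)]>0$. Hence $\sigma-bu-\omega(b)$ is
initially positive along the curve. Its derivative with respect to $b$ is
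$u_P(b)-u$, so by Property 5 it stays positive. The maximizer is unique for every
$b$, and its energy sweeps $(1-K,1)$. This proves (I) and full equivalence at
$\gamma=0$, in agreement with the canonical picture of Refs.~\cite{BEG,EOT}.

{\it The range $1<K<\Kc$.} The shell $u=0$ contains states of positive entropy,
whereas $\sigma_0(0)=0$. The equilibrium state at $u=0$ is thus ferromagnetic. By
Properties 3 and 4, the stationary points with $x,\xi,B>0$ form one curve over an
interval $x_*<x<1$. This curve contains all ferromagnetic equilibrium states at
interior energies. Along it $u$ decreases from some $u_*>0$ to $1-K$. Its entropy
$s_F(u)$ is analytic, with
\begin{equation}
 s_F'=b,\qquad s_F''=\frac{\dot b}{\dot u}=-\frac{D}{qB}. \label{eq:sF}
\end{equation}
For $u\ge u_*$ the equilibrium state is paramagnetic.

Consider $E(u)=s_F(u)-\sigma_0(u)$, extended continuously to $[0,u_*]$. We have
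$E(0)>0$, and $E(u_*)\le0$ with equality only if $x_*=0$. Where $E'=0$, we have
$u=u_P(b)$ and $E=\sigma-bu-\omega(b)$. Property 5 then shows that
\begin{equation}
 E'(u)=0\quad\Longrightarrow\quad E(u)<0 \qquad(0<u<u_*). \label{eq:E}
\end{equation}
Let $u_t$ be the first zero of $E$. If $E$ were nonnegative somewhere in
$(u_t,u_*)$, it would have a nonnegative interior maximum, against (\ref{eq:E}).
Hence $s=s_F$ below $u_t$ and $s=\sigma_0$ above it, and the transition is
unique.

If $u_t=u_*$, then $x_*=0$. The curve then ends at a point (\ref{eq:x0}) with
$\xi,B\ge0$, which requires $K\ge\Km$. For $K<\Km$ we therefore have $u_t<u_*$.
The magnetization jumps at $u_t$, and $j=-E'(u_t)>0$ by (\ref{eq:E}).

For $\Km\le K<\Kc$, Property 4(b) applies to the point (\ref{eq:x0}) with
$b=b_c$. Thus $x_*=0$, $u_*=u_P(b_c)$ and $E(u_*)=E'(u_*)=0$. Near this point
$D<0$, because $b_c>\ln4$, and so $E''=s_F''-\sigma_0''>0$. It follows that $E>0$
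just below $u_*$. Hence $u_t=u_*$ and the transition is continuous. This
completes the proof of (I).

\subsection{Finite $\gamma$ and the tricritical line}

Only the range $1<K<\Kc$ remains to be considered for (II) and (III). Equations
(\ref{eq:wronskian}) and (\ref{eq:sF}) give $s_F'''=-\Theta(p)/(8q^5\dot u^3)$,
where $\dot u<0$. By Property 1(b),
\begin{equation}
 s_F''(u)\ge0\quad\Longrightarrow\quad s_F'''(u)>0 . \label{eq:mono}
\end{equation}
Once the curvature of the entropy has become nonnegative, it keeps increasing up
to the transition.

For $\Km<K<\Kc$, the derivative $s'$ is continuous and $s''<0$ above $u_t$. By
(\ref{eq:mono}), the supremum of $s''$ is approached as $u\to u_t^-$ and is not
attained below $u_t$. From Eqs.~(\ref{eq:x0}) and (\ref{eq:sF}),
\begin{equation}
 \sup_u s''(u)=s_F''(u_t^-)
 =\frac{b_c^2(e^{b_c}-4)(e^{b_c}+2)}{2\,r(b_c)}=2\Gamma(b_c).
\end{equation}
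Hence $f_\gamma$ is strictly concave exactly when $\gamma\ge\Gamma(b_c)$. At
$K=\Km$ the curvature diverges as $u\to u_t^-$, and for $1<K<\Km$ the slope $s'$
jumps upward. In these cases no finite $\gamma$ makes $f_\gamma$ concave. This
proves (II).

Now let $\gamma<\gamma_c$. By (\ref{eq:mono}), $s_F''-2\gamma$ has at most one
zero, where it changes from negative to positive. Moreover, $f_\gamma'$ tends to
$+\infty$ at $u=1-K$ and to $-\infty$ at $u=1$. There is thus an energy
$u_1\le u_t$ such that $f_\gamma'$ decreases strictly below $u_1$, increases
strictly on $(u_1,u_t)$, and decreases strictly above $u_t$. Any jump at $u_t$ is
upward, and a jump is present if $u_1=u_t$. No point of $[u_1,u_t]$ can then be a
local maximum of $f_\gamma-\lambda u$.

On each of the intervals $[1-K,u_1]$ and $[u_t,1]$, the function
$f_\gamma-\lambda u$ has a unique maximizer, which moves continuously and
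monotonically with $\lambda$. The two maximizers never coincide. The difference
of the two maximum values has a $\lambda$-derivative equal to the distance
between them, so it changes sign exactly once. At that value of $\lambda$ the
global maximizer jumps between two energies $u_-<u_1$ and $u_+>u_t$. All interior
energies outside $[u_-,u_+]$ are recovered.

It remains to find the width $d=u_+-u_-$ for large $\gamma$. The common tangent
conditions for $f_\gamma$ read
\begin{equation}
 s'(u_+)-s'(u_-)=2\gamma d,\qquad
 s(u_+)-s(u_-)=\frac d2\,[s'(u_+)+s'(u_-)]. \label{eq:maxwell}
\end{equation}
The intervals $[u_-,u_+]$ are nested as $\gamma$ grows, so $s'$ is uniformly
bounded on them. The first equation gives $d=O(1/\gamma)$, and hence
$u_\pm\to u_t$. For $1<K<\Km$ it follows that $2\gamma d\to j$.

At $K=\Km$ the curve starts at $x=0$ with $B=0$, $D=-\xi^2$ and $p=\kappa$.
Equations (\ref{eq:flow}) and (\ref{eq:wronskian}) give
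$\dot b=-\xi/2q^2$, $\dot u=0$ and $\ddot u=-\Theta(\kappa)/4q^3\xi$ at that
point. As $v\to0^+$, therefore,
\begin{equation}
 s'(u_t-v)=b_m-A\sqrt v+O(v),\qquad s'(u_t+v)=b_m+O(v),\qquad
 A^2=\frac{2\xi^3}{q\,\Theta(\kappa)}. \label{eq:A}
\end{equation}
Here $\Theta(\kappa)=(1+a^2)\kappa^3+2(1-\kappa)^3-2/5$, and all quantities are
taken at $x=0$, $b=b_m$. Put $v=u_t-u_-$. The first equation in
(\ref{eq:maxwell}) gives $2\gamma d\sim A\sqrt v$, and in particular
$d=o(\sqrt v)$. After subtracting $b_md$ from both sides, the second gives
$\frac23Av^{3/2}\sim\frac12A\sqrt v\,d$, that is, $v\sim3d/4$. Combining the two
relations, we obtain $d\sim3A^2/16\gamma^2$, with
$3A^2/16\simeq3.4\times10^{-3}$. This completes the proof of (III).

The numerator of $\Gamma$ increases on $[\ln4,b_m)$ and its denominator
decreases, so $\Gamma$ rises strictly from $0$ to $\infty$. For each $\gamma$
there is consequently exactly one tricritical point. These points form the line
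\begin{equation}
 \frac\Delta J=\frac{2b}{e^b+2},\qquad \frac TJ=\frac{2}{e^b+2},\qquad
 \gamma=\Gamma(b),\qquad \ln4\le b<b_m . \label{eq:line}
\end{equation}
At given $\gamma$, the transition is continuous up to and including this value
of $\Delta/J$. It is of first order from there to $\Delta/J=1/2$, where it
disappears. The line starts at the canonical tricritical point and tends to the
microcanonical one. Since $b_m$ is a simple zero of $r$, as $K\to\Km^+$ we have
\begin{equation}
 (K-\Km)\,\gamma_c(K)\to
 \frac{(e^b-4)(e^b+2)[2-(b-1)e^b]}{16(3+2b-2b^2)e^b}\bigg|_{b=b_m}
 \simeq1.02\times10^{-3}.
\end{equation}

For the coupling $\Delta/J=0.462407$ studied in Ref.~\cite{FRA1},
Eq.~(\ref{eq:gc}) gives $\gamma_c\simeq495$. The parameter in the potential per
site of that work is our $\gamma/\Delta^2$. For $J=1$ its threshold is then
$2.3\times10^3$, whereas the value quoted there is $4950$. The difference may be
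one of normalization: the two expressions given there for the specific heat
differ by a factor $\Delta$, and $\gamma_c/\Delta^3\simeq5.0\times10^3$.

\section{Conclusions}

We have determined the equilibrium phase diagram of the mean-field BC model for
the whole family of gaussian ensembles with $\gamma\ge0$, including its
microcanonical limit. For $\Delta/J<1/2$, each of these ensembles has one
transition. There is no reentrance and no transition inside the ferromagnetic
phase.

Between the two tricritical points, the curvature of the entropy is largest at
the critical energy. For this reason the threshold observed in Ref.~\cite{FRA1}
has the closed form (\ref{eq:gc}) and coincides with the tricritical line of the
EGE. Where no finite threshold exists, the decay of the missing energy interval
identifies the microcanonical transition. A $\gamma^{-1}$ law measures the jump
of the inverse temperature, and a $\gamma^{-2}$ law marks the tricritical point.

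Our results concern the thermodynamic limit at zero magnetic field. With a
biquadratic coupling the phase diagram is richer \cite{Hov,Prasad} and the energy
is no longer linear in $(q,m^2)$, so that case would need further estimates.

\begin{thebibliography}{99}
\bibitem{Campa} A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. {\bf 480}, 57
(2009).
\bibitem{EHT} R. S. Ellis, K. Haven and B. Turkington, J. Stat. Phys. {\bf 101},
999 (2000).
\bibitem{Blume} M. Blume, Phys. Rev. {\bf 141}, 517 (1966).
\bibitem{Capel} H. W. Capel, Physica {\bf 32}, 966 (1966).
\bibitem{BEG} M. Blume, V. J. Emery and R. B. Griffiths, Phys. Rev. A {\bf 4},
1071 (1971).
\bibitem{BMR} J. Barr\'e, D. Mukamel and S. Ruffo, Phys. Rev. Lett. {\bf 87},
030601 (2001).
\bibitem{EOT} R. S. Ellis, P. T. Otto and H. Touchette, Ann. Appl. Probab.
{\bf 15}, 2203 (2005).
\bibitem{ETT} R. S. Ellis, H. Touchette and B. Turkington, Physica A {\bf 335},
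518 (2004).
\bibitem{Hov} V. V. Hovhannisyan, N. S. Ananikian, A. Campa and S. Ruffo,
Phys. Rev. E {\bf 96}, 062103 (2017); arXiv:1708.01082.
\bibitem{Prasad} V. V. Prasad, A. Campa, D. Mukamel and S. Ruffo, Phys. Rev. E
{\bf 100}, 052135 (2019); arXiv:1908.07770.
\bibitem{BB} F. Bouchet and J. Barr\'e, J. Stat. Phys. {\bf 118}, 1073 (2005).
\bibitem{Cohen} O. Cohen and D. Mukamel, {\it Ensemble inequivalence: Landau
theory and the ABC model}, arXiv:1210.3788.
\bibitem{Heth} J. H. Hetherington, J. Low Temp. Phys. {\bf 66}, 145 (1987).
\bibitem{Challa} M. S. S. Challa and J. H. Hetherington, Phys. Rev. Lett.
{\bf 60}, 77 (1988).
\bibitem{Johal} R. S. Johal, A. Planes and E. Vives, Phys. Rev. E {\bf 68},
056113 (2003).
\bibitem{CETT1} M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington,
J. Stat. Phys. {\bf 119}, 1283 (2005).
\bibitem{CETT2} M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington,
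Phys. Rev. E {\bf 73}, 026105 (2006).
\bibitem{CET} M. Costeniuc, R. S. Ellis and H. Touchette, Phys. Rev. E {\bf 74},
010105(R) (2006).
\bibitem{Touchette} H. Touchette, {\it Methods for calculating nonconcave
entropies}, arXiv:1003.0382.
\bibitem{FRA1} R. B. Frigori, L. G. Rizzi and N. A. Alves, Eur. Phys. J. B
{\bf 75}, 311 (2010); arXiv:0910.0500.
\bibitem{FRA2} R. B. Frigori, L. G. Rizzi and N. A. Alves, {\it The extended
gaussian ensemble and metastabilities in the Blume-Capel model},
arXiv:1006.0708.
\end{thebibliography}

\end{document}
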